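# Porosities and dimensions of measures in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least codimension of a $p$-porous measure on $\mathbb R^n$ up to absolute constants and a logarithmic factor, simultaneously for all $n$ and $p$. For fixed $p$ it is $n^{2+o(1)}(p/(1-p))^n$. The transition between codimension one and zero occurs when $1-2p$ is of order $1/n$, and small porosity is governed by the sphere covering density.

## 1. Introduction

This paper asks how much a given porosity lowers dimension when the ambient dimension is not held fixed. We first recall the situation for sets. Balls $B(x,r)$ are closed.

**Definition 1.1.** For $A\subset\mathbb R^n$, let $\operatorname{por}(A,x,r)$ be the supremum of those $p\ge0$ for which $B(x,r)\setminus A$ contains a ball of radius $pr$. Put
$$\operatorname{por}(A)=\inf_{x\in A}\liminf_{r\downarrow0}\operatorname{por}(A,x,r).$$

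Mattila [M] found that porosity near $\frac12$ forces the dimension down to nearly $n-1$. Salli [S] obtained the rate for the packing dimension.

**Theorem 1.2** (Salli). *For each $n$ there is $c_n<\infty$ such that $\operatorname{por}(A)\ge p$ implies*
$$\dim_p A\le n-1+\frac{c_n}{\log(1/(1-2p))}.\tag{1.1}$$

Eckmann, E. Järvenpää and M. Järvenpää [EJJ] defined the porosity of a measure and proved (1.1) for doubling measures. The doubling assumption was later removed, even for mean porosity [B, SSS]. For small $p$ the codimension is at least $c_n'p^n$, by [MV] for sets and [Sh] for measures. Käenmäki, Sahlsten and Shmerkin [KSS] then proved that sets and measures have the same extremal dimension for every $p$.

These estimates have the right order for fixed $n$, as $p$ tends to $0$ or $\frac12$. They do not identify the dependence on $n$. For instance, the explicit value of $c_n'$ in [KS, Section 4] is of order $2^{-3n}n^{-n/2}$. We prove two-sided bounds with absolute constants for the whole range of $n$ and $p$. They show that the best $c_n$ is asymptotic to $\log n$, and that the best $c_n'$ for small $p$ grows like $n^{2+o(1)}$.

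Section 2 states the results. Section 3 contains estimates for parallel sets, and Section 4 a covering estimate. They are combined in Section 5 to prove the main lower bound. Section 6 constructs nearly extremal measures, and Section 7 treats small porosity.

## 2. Notation and main results

**Definition 2.1** ([EJJ]). Let $\mu$ be a finite Borel measure on $\mathbb R^n$. Let $\operatorname{por}(\mu,x,r,\varepsilon)$ be the supremum of those $p\ge 0$ for which $B(x,r)$ contains a ball of radius $pr$ and measure at most $\varepsilon\mu(B(x,r))$. Put
$$\operatorname{por}(\mu,x)=\lim_{\varepsilon\downarrow0}\liminf_{r\downarrow0}\operatorname{por}(\mu,x,r,\varepsilon),\qquad \operatorname{por}(\mu)=\operatorname*{ess\,sup}_x\operatorname{por}(\mu,x),$$
$$\dim_p\mu=\operatorname*{ess\,inf}_x\ \limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}.$$

We study the best possible function in the main theorem of [EJJ], without assuming doubling:
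$$\Delta_n(p)=n-\sup\{\dim_p\mu:\operatorname{por}(\mu)\ge p\},\qquad 0<p<\tfrac12 .$$
Lebesgue measure on an $(n-1)$-dimensional cube shows that $\Delta_n(p)\le1$. Throughout,
$$q=\frac p{1-p},\qquad \tau=n\log\frac1q,\qquad m=\min\{\tau,n\}.$$
Thus $e^{-\tau}=q^n$ and $1-2p=\tanh(\tau/2n)$. The letters $c,C$ denote positive absolute constants.

**Theorem 2.2.** *For all $n\ge1$ and $0<p<\frac12$,*
$$c\,\frac{(1+m)^2}{\log^7(2+m)}\,e^{-\tau}\ \le\ \Delta_n(p)\ \le\ C(1+m)\bigl(1+\min\{\tau,n\log n\}\bigr)e^{-\tau}.\tag{2.1}$$
*If $\tau<1$, then also*
$$\Delta_n(p)\ge1-\frac3{\log(1/\tau)}.\tag{2.2}$$
*The lower bounds also hold for $n-\dim_pA$ whenever $\operatorname{por}(A)\ge p$. The upper bound remains true if only Ahlfors regular measures, which are doubling, are admitted.*

The two sides of (2.1) differ by a factor at most $C\log^8(2+m)$. For fixed $n$ and $p\uparrow\frac12$, (2.2) gives Salli's rate with the constant $3+o(1)$.

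**Corollary 2.3.** *Let $n\to\infty$.*

1. *For fixed $p$, $\ \Delta_n(p)=n^{2+o(1)}(p/(1-p))^n$.*
2. *If $n(1-2p_n)\to0$, then $\Delta_n(p_n)\to1$. Moreover, $\Delta_n(p_n)\to0$ if and only if $n(1-2p_n)\to\infty$.*
3. *The least constant $c_n=\sup_p(1-\Delta_n(p))\log(1/(1-2p))$ for which (1.1) holds for measures satisfies*
$$c_n=\log n-\log\log\log n+O(1).$$

*Proof.* Parts 1 and 2 are immediate. For part 3, note that $\log(1/(1-2p))$ decreases in $\tau$ and equals $\log(n/\tau)+O(1)$ for $\tau\le n$. At $\tau=2\log\log n$ we have $\Delta_n=o(1/\log n)$, which gives the lower bound.

For the upper bound, use $\Delta_n\ge0$ when $\tau\ge\frac12\log\log n$. When $e^{-6}\le\tau\le\frac12\log\log n$, use $\Delta_n\ge c/\sqrt{\log n}$. When $\tau<e^{-6}$, (2.2) bounds the product by $\frac12\log n+O(1)$. ∎

Let $\vartheta_n$ be the covering density of $\mathbb R^n$, that is, the infimum of the densities of periodic coverings by congruent balls.

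**Theorem 2.4.** *For every $n\ge2$,*
$$n\vartheta_n\le\liminf_{p\downarrow0}\frac{\Delta_n(p)}{p^n}\le\limsup_{p\downarrow0}\frac{\Delta_n(p)}{p^n}\le e\,n\vartheta_n .$$

**Remark.** The classical bounds are $cn\le\vartheta_n\le C(1+n\log n)$; see [CFR, R]. By Theorem 2.4, closing the logarithmic gap in (2.1) completely would determine the order of $\vartheta_n$. We do not claim that the exponent $7$ is optimal. We also leave open whether $\Delta_n(p_n)\to1$ forces $n(1-2p_n)\to0$.

We now reduce the lower bounds to compact sets. Write $|\cdot|$ for outer Lebesgue measure. For a nonempty compact set $A$, put $d=\operatorname{dist}(\cdot,A)$ and
$$A_s=\{d\le s\},\quad V(s)=|A_s|,\quad F_\rho=\{d\ge\rho\},\quad D_\rho=\operatorname{dist}(\cdot,F_\rho),\quad U_\rho=\{D_\rho<\rho\}.$$
The set $U_\rho$ is the union of the open balls of radius $\rho$ that miss $A$, so it shrinks as $\rho$ grows. We say that $A$ has *property* $P(q)$ if, for some $\rho_0>0$,
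$$D_\rho(x)\le\rho/q\qquad\text{for all }x\in A\text{ and }0<\rho\le\rho_0 .$$
Taking $\rho=pr$ shows that $P(q)$ implies $\operatorname{por}(A)\ge p$.

We use the following form of the reduction theorem in [KSS, Section 2.2]:

> If $\operatorname{por}(\mu,x)>\alpha$ for $\mu$-almost all $x$, then $\dim_p\mu\le\sup\{\dim_HA:\operatorname{por}(A)\ge\alpha\}$.

**Lemma 2.5.** *Let $0<p'<p$ and $q'=p'/(1-p')$. Suppose that every compact set with property $P(q')$ has upper box dimension at most $s$. Then all sets and measures of porosity at least $p$ have packing dimension at most $s$.*

*Proof.* Take $p'<\alpha<p$. A set $A$ with $\operatorname{por}(A)\ge\alpha$ is a countable union of bounded sets on each of which $\operatorname{por}(A,x,r)>p'$ for all $r$ below a fixed bound. Their closures have property $P(q')$, so $\dim_pA\le s$.

Given $\mu$, restrict it to $\{x:\operatorname{por}(\mu,x)>\alpha\}$, a Borel set of positive measure. Almost everywhere on this set, restriction preserves local dimensions and does not decrease porosity [EJJ, Sections 2 and 3]. Now apply the quoted theorem. ∎

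Our bounds are continuous in $p$. It therefore suffices to prove them for the upper box dimension $\overline{\dim}_BA$ of sets with property $P(q)$.

## 3. Volumes of parallel sets

Fix a compact set $A$ with property $P(q)$. For $K>1$ and $\theta>0$, iteration gives
$$V(Ks)\ge K^\theta V(s)\ \text{ for all small }s\quad\Longrightarrow\quad\overline{\dim}_BA\le n-\theta.\tag{3.1}$$
The following contraction underlies Kneser's lemma on parallel sets [K].

**Lemma 3.1.** *Let $F$ be closed and nonempty, and choose for each $x$ a nearest point $x^*\in F$. For $0<\lambda\le1$ put $Tx=x^*+\lambda(x-x^*)$. Then $\operatorname{dist}(Tx,F)=\lambda\operatorname{dist}(x,F)$, and $|T(H)|\ge\lambda^n|H|$ for every set $H$.*

*Proof.* The first claim is clear. Minimality gives $(x-y)\cdot(x^*-y^*)\ge0$. Hence
$$|Tx-Ty|=|\lambda(x-y)+(1-\lambda)(x^*-y^*)|\ge\lambda|x-y|.\qquad∎$$

*Proof of (2.2).* We may assume $\tau<e^{-3}$. Put
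$$a=1/q-1\le2\tau/n,\qquad s=a\rho,\qquad N=\lfloor1/(6\tau)\rfloor .$$
For small $\rho$ we have $(1-a)\rho\le D_\rho\le(1+2a)\rho$ on $A_s$.

Apply Lemma 3.1 to $F_\rho$ with the ratios $(1-3a)^i$, $0\le i<N$. Since $(1-3a)(1+2a)<1-a$, the images of $A_s$ lie in disjoint shells determined by $D_\rho$. The $i$th map moves points of $A_s$ by at most $4is$. Therefore
$$V(4Ns)\ge V(s)\sum_{i<N}(1-3ani)\ge\tfrac12NV(s).$$
By (3.1) the codimension is at least $1-\log8/\log(4N)$. As $4N\ge1/(2\tau)$, this gives (2.2). ∎

From now on let $K=24m+6$.

**Lemma 3.2.** *Let $4n\sigma\le\rho\le12n\sigma$ and $\rho\le R\le\rho/q+3\sigma$. Suppose that $H\subset A_\sigma$ and $D_\rho\le R$ on $H$. Let $T$ be the map of Lemma 3.1 for $F=F_\rho$ and $\lambda=(\rho-2\sigma)/R$. Then $|x-Tx|\le R-\rho+2\sigma$ on $H$, and*
$$T(H)\subset U_\rho\cap(A_{K\sigma}\setminus A_\sigma),\qquad |H|\le2(R/\rho)^n|T(H)|.$$

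*Proof.* For $x\in H$ we have $d(x^*)=\rho$, $|Tx-x^*|\le\rho-2\sigma$ and $|x-Tx|\le(1-\lambda)R=R-\rho+2\sigma$. Thus $Tx\in U_\rho$ and
$$2\sigma\le d(Tx)\le\min\{2\rho,\ \rho(1/q-1)+6\sigma\}\le K\sigma .$$
In the last step use the first term if $\tau\ge n$. Otherwise use the second term and $1/q-1\le2\tau/n$. The volume bound follows from Lemma 3.1 and $(1-\frac1{2n})^n\ge\frac12$. ∎

Taking $\rho=4n\sigma$, $R=\rho/q+\sigma$ and $H=A_\sigma$ gives $V(\sigma)\le3e^\tau(V(K\sigma)-V(\sigma))$ for small $\sigma$. By (3.1),
$$n-\overline{\dim}_BA\ge\frac{e^{-\tau}}{4\log K}.\tag{3.2}$$
This proves the lower bound in (2.1) whenever $m$ is below any fixed absolute constant.

We shall also need an estimate for translations. The function $f=\min\{1,(2-2d/\sigma)_+\}$ equals $1$ on $A_{\sigma/2}$ and vanishes outside $A_\sigma$. Hence, for every $v\in\mathbb R^n$,
$$|\{x\in A_{\sigma/2}:x+v\notin A_\sigma\}|\le\int|v\cdot\nabla f|,\qquad\int|\nabla f|\le\frac2\sigma|A_\sigma\setminus A_{\sigma/2}|.\tag{3.3}$$

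## 4. A covering estimate

One factor $m$ in (2.1) reflects the inefficiency of coverings by balls. For complete coverings this is the theorem of Coxeter, Few and Rogers [CFR]. We need a local version for almost complete coverings, with an arbitrary closed set of centres. The idea of using Gaussian correlation for partial coverings appears in the work of Hoehner and Kur [HK] on spherical caps.

Let $G$ be a standard Gaussian vector in $\mathbb R^n$, and let $\gamma_t$ be the law of $\sqrt t\,G$. We use four known facts.

- **Gaussian correlation** [Ro]. If $\Sigma,\Sigma'$ are closed, convex and symmetric about $0$, then $\gamma_t(\Sigma\cap\Sigma')\ge\gamma_t(\Sigma)\gamma_t(\Sigma')$.
- **Concentration** [LT]. If $f$ is $\eta$-Lipschitz, then $\mathbb P(f(G)>\mathbb Ef(G)+\eta x)\le e^{-x^2/2}$ for $x>0$. The mean and median of $f(G)$ differ by at most $C\eta$.
- **Sudakov's inequality** [LT]. An $\eta$-separated subset of $S$ has at most $\exp(Cw^2/\eta^2)$ points, where $w=\mathbb E\sup_{u\in S}G\cdot u$.
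- **Norm estimates** [LM, Lemma 1]. For $t\ge2$,
$$\gamma_{2t}(|v|^2>2nt+2n)\le e^{-n/(8t^2)},\qquad\gamma_t(|v|^2\le nt-2n)\le e^{-n/t^2}.\tag{4.1}$$

**Lemma 4.1.** *Let $t$ exceed a suitable absolute constant. Given any family of unit vectors $u_i$ and real numbers $b_i$, put $Q(h)=\{v:v\cdot u_i\le b_i+h\text{ for all }i\}$. If*
$$\gamma_{2t}(\mathbb R^n\setminus Q(t))\le\beta\le e^{-15t/32},$$
*then*
$$\gamma_t(Q(0))\ge\tfrac12\exp(-Ct^{5/2}e^{t/2}\beta).$$

*Proof.* We find inside $Q(0)$ an intersection of symmetric convex sets, most of them of the form
$$\Sigma_\xi=\{v:\xi+v\in Q(t),\ \xi-v\in Q(t)\}.$$
Put $\varphi(\xi)=1-\gamma_t(\Sigma_\xi)$, and call $\xi$ *good* if $\varphi(\xi)\le\frac12$.

Let $\xi$ and $g$ be independent with law $\gamma_t$. Then $\mathbb E\varphi(\xi)\le2\beta$. For a unit vector $\nu$, put
$$\varpi=\mathbb P(\xi\cdot\nu\ge t+2)\ge ct^{-1/2}e^{-t/2}.$$
If $\xi\cdot\nu\ge t+2$, then $g\cdot\nu>t/2$ or $(\xi-g)\cdot\nu\ge t/2$. Since $\xi-g$ is independent of $\xi+g$,
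$$\mathbb E[\varphi(\xi);\,\xi\cdot\nu\ge t+2]\le2\,\mathbb P(\xi+g\notin Q(t),\ \xi\cdot\nu\ge t+2)\le2(\varpi e^{-t/8}+\beta e^{-t/16})\le\varpi/4 .$$
Consequently
$$\mathbb P(\xi\text{ is good and }\xi\cdot\nu\ge t+2)\ge\varpi/2.\tag{4.2}$$

Let $S=\{u_i:b_i\le3t\}$. If $S$ is empty, only the set $\Sigma_*$ below is needed, so assume it is not. By hypothesis the median of $\sup_{u\in S}G\cdot u$ is at most $4t/\sqrt{2t}$. Its mean $w$ is therefore at most $3\sqrt t$.

Put $\eta=1/(6\sqrt t)$, and let $\mathcal N$ be a maximal $\eta$-separated subset of $S$. Sudakov's inequality gives $\log\#\mathcal N\le Ct^2$. Choose an integer $J$ with $64t^2\le J\le C't^2$ and $\#\mathcal N\le e^{J/8}$.

Take independent samples $\xi_1,\dots,\xi_N$ from $\gamma_t$, where $N=\lceil4J/\varpi\rceil$. For $\nu\in\mathcal N$ consider two events.

(a) At least $J$ samples are good and satisfy $\xi_j\cdot\nu\ge t+2$.

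(b) Whenever $J$ samples satisfy $\xi_j\cdot\nu\ge t+2$, their average $\bar\xi$ satisfies $\bar\xi\cdot u\ge t$ for all $u\in S$ with $|u-\nu|\le\eta$.

By (4.2) and the Chernoff bound, (a) fails with probability at most $e^{-J/4}$.

For (b), fix $J$ indices and condition on the corresponding numbers $\xi_j\cdot\nu\ge t+2$. Let $\perp$ denote projection onto $\nu^\perp$. Then
$$\bar\xi\cdot u\ge(t+2)(1-\eta^2/2)+\bar\xi^\perp\cdot u\ge t+1+\bar\xi^\perp\cdot u,$$
and $\bar\xi^\perp$ has the law of $\sqrt{t/J}\,G^\perp$. The supremum of $-G^\perp\cdot u$ over the vectors $u$ in (b) is an $\eta$-Lipschitz function of $G$. Its mean is at most $w$, by Jensen's inequality. Thus, except with probability $e^{-4J}$, all these $u$ satisfy
$$-\bar\xi^\perp\cdot u\le\sqrt{t/J}\,\bigl(w+\eta\sqrt{8J}\bigr)\le1 .$$
Hence (b) fails with probability at most $\binom NJ\varpi^Je^{-4J}\le(5e)^Je^{-4J}\le e^{-J}$.

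So (a) and (b) hold for all $\nu\in\mathcal N$ with probability at least $\frac34$. Also $\sum_j\varphi(\xi_j)\le4N\beta$ with probability at least $\frac12$. Fix a sample with all these properties, and put
$$\Sigma_*=\{v:\pm\sqrt2\,v\in Q(t)\},\qquad\Sigma=\Sigma_*\cap\bigcap_{\xi_j\text{ good}}\Sigma_{\xi_j}.$$

We claim that $\Sigma\subset Q(0)$. Let $v\in\Sigma$. If $b_i>3t$, then $v\cdot u_i\le(b_i+t)/\sqrt2\le b_i$. If $b_i\le3t$, then (a) and (b) provide an average $\bar\xi$ of good samples with $\bar\xi\cdot u_i\ge t$. By convexity $\bar\xi+v\in Q(t)$, so again $v\cdot u_i\le b_i$.

Finally, $\gamma_t(\Sigma_*)\ge1-2\beta\ge\frac12$. Gaussian correlation and the inequality $1-x\ge e^{-2x}$ on $[0,\frac12]$ give $\gamma_t(\Sigma)\ge\frac12e^{-8N\beta}$. Since $N\le Ct^{5/2}e^{t/2}$, the lemma follows. ∎

**Proposition 4.2.** *Let $m$ exceed a suitable absolute constant, let $n\ge m$, and put $t=32\log m$. Let $Z\subset\mathbb R^n$ be closed and nonempty, $x\in\mathbb R^n$ and $r>0$. Set*
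$$s=\frac{r\sqrt t}n,\qquad r'=r\Bigl(1-\frac{t/2-3}n\Bigr).$$
*If*
$$\mathbb P\bigl(\operatorname{dist}(x+\sqrt2\,sG,Z)\le r'\bigr)\le mt^{-5}e^{-t/2},\tag{4.3}$$
*then $\mathbb P(\operatorname{dist}(x+sG,Z)>r)\ge e^{-m/4}$.*

*Proof.* Normalize so that $x=0$ and $r=n$. Then $s=\sqrt t$ and $r'^2\ge n^2-nt+6n$.

Every $z\in Z$ satisfies $|z|\ge n(1-1/t)$. Otherwise the conditions $v\cdot z\ge0$ and $|v|^2\le2nt+2n$ would imply
$$|v-z|^2\le n^2-n^2/t+2nt+2n\le r'^2 .$$
By (4.1) these conditions hold with $\gamma_{2t}$-probability at least $\frac14$, contradicting (4.3).

Define $Q(h)$ using $u_z=z/|z|$ and $b_z=(|z|^2-n^2+nt-2n)/(2|z|)$ for $z\in Z$. Then
$$|v-z|^2=n^2-nt+2n+|v|^2-2|z|(v\cdot u_z-b_z).\tag{4.4}$$
If $v\notin Q(t)$ and $|v|^2\le2nt+2n$, then (4.4) gives $\operatorname{dist}(v,Z)^2\le n^2-nt+6n\le r'^2$. By (4.1) and (4.3), Lemma 4.1 therefore applies with $\beta=2mt^{-5}e^{-t/2}$.

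If $v\in Q(0)$ and $|v|^2>nt-2n$, then (4.4) gives $\operatorname{dist}(v,Z)>n$. The required probability is thus at least
$$\tfrac12\exp(-Cmt^{-5/2})-\exp(-m/t^2)\ge e^{-m/4}.\qquad∎$$

## 5. The proof of the lower bound in Theorem 2.2

By (3.2) we may assume that $m$ exceeds any prescribed absolute constant. Let $A$ have property $P(q)$, and put
$$t=32\log m,\qquad\theta=c_0m^2t^{-7}e^{-\tau},$$
where the absolute constant $c_0\le1$ is chosen below.

Suppose that $\overline{\dim}_BA>n-\theta$. By (3.1) there are arbitrarily small $\sigma$ with $V(K\sigma)\le(2K)^\theta V(\sigma/2)$. Fix one with $12n\sigma\le\rho_0$. Writing $V_0=V(\sigma/2)$ and $W=A_{K\sigma}\setminus A_{\sigma/2}$, we have
$$|W|\le\theta tV_0.\tag{5.1}$$

We first select a radius at which few new holes appear. This gains one factor $m$. Proposition 4.2 will supply the other.

Let $\kappa=t/m\le\frac12$ and $\ell=\lfloor m/t\rfloor$. The radii $4n\sigma(1+\kappa)^j$, $0\le j\le\ell$, lie in $[4n\sigma,12n\sigma]$. Since the sets $U_\rho$ are nested, two consecutive radii $\rho<\rho'$ satisfy
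$$|W\cap(U_\rho\setminus U_{\rho'})|\le|W|/\ell.\tag{5.2}$$
Put $r=\rho/q+\sigma$, so that $D_\rho\le r$ on $A_\sigma$. Define $s$ and $r'$ as in Proposition 4.2. The ratio $y=r'/\rho$ satisfies
$$y\ge\Bigl(1+\frac mn\Bigr)\Bigl(1-\frac t{2n}\Bigr)\ge1+\frac m{2n},\qquad y^n\le Ce^{\tau-t/2}.\tag{5.3}$$

We estimate the measure of $H=\{x\in A_\sigma:D_\rho(x)\le r'\}$. Let $T$ be the map of Lemma 3.2 with $R=r'$, and let $H_1=\{x\in H:Tx\notin U_{\rho'}\}$. By (5.2),
$$|H_1|\le2y^n|W|/\ell .$$
On $H\setminus H_1$ we have
$$D_{\rho'}\le R':=\rho'+r'-\rho+2\sigma\le\rho'/q+3\sigma .$$
By (5.3), $1-1/y\ge m/(3n)$. Hence
$$\frac{R'}{y\rho'}\le1-\Bigl(1-\frac1y\Bigr)\frac\kappa{1+\kappa}+\frac1{2n}\le1-\frac{2t}{9n}+\frac1{2n},$$
and so $(R'/\rho')^n\le y^n/m$. Lemma 3.2 at the radius $\rho'$ now gives $|H\setminus H_1|\le2y^n|W|/m$. Together with (5.1) and (5.3), these bounds yield
$$|H|\le C\frac tm\,e^{\tau-t/2}\,\theta tV_0=Cc_0\,mt^{-5}e^{-t/2}V_0\le\tfrac14mt^{-5}e^{-t/2}V_0,\tag{5.4}$$
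once $c_0$ is small enough.

Let $X$ be uniform on $A_{\sigma/2}$ and independent of $G$. We have $s\le13\sqrt t\,\sigma/q$ and $\mathbb E|G\cdot\nabla f|\le|\nabla f|$. Thus (3.3) and (5.1) give, for $s'\in\{s,\sqrt2s\}$,
$$\mathbb P(X+s'G\notin A_\sigma)\le40t^{3/2}\theta/q\le e^{-m/2}.\tag{5.5}$$
The last step uses $\theta/q\le m^2e^{-\tau(1-1/n)}\le m^2e^{1-m}$.

The density of $X+\sqrt2sG$ is at most $1/V_0$. By (5.4) and (5.5),
$$\mathbb P\bigl(D_\rho(X+\sqrt2sG)\le r'\bigr)\le e^{-m/2}+|H|/V_0\le\tfrac12mt^{-5}e^{-t/2}.$$
By Markov's inequality, (4.3) holds with $Z=F_\rho$ for at least half of the points of $A_{\sigma/2}$, in measure. Proposition 4.2 gives
$$\mathbb P\bigl(D_\rho(X+sG)>r\bigr)\ge\tfrac12e^{-m/4}.$$
But $D_\rho\le r$ on $A_\sigma$, so (5.5) bounds this probability by $e^{-m/2}$. This contradiction shows that $\overline{\dim}_BA\le n-\theta$. Lemma 2.5 completes the proof. ∎

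## 6. Nearly extremal measures

We cut out random balls, in the spirit of Mandelbrot [Ma], and then repeat one finite stage self-similarly.

**Example 6.1.** Let $q<q_1<1$ and $\Lambda=1+(1/q_1-1)e^{-1/m}$. Suppose that $Z$ is a random closed set with translation invariant law, and that
$$\mathbb P(1\le\operatorname{dist}(0,Z)\le\Lambda)\ge1-\omega>0.$$
Put $\theta=-m\log(1-\omega)$. Then for every $\zeta>0$ there is an Ahlfors regular measure of porosity at least $p$ and dimension at least $n-\theta-\zeta$.

*Construction.* Put $h=1/q-1$ and $\rho_j=2e^{-j/m}$. Let $J$ be large and $\varepsilon=\rho_J$. For independent copies $Z_j$ of $\rho_jZ$, set
$$X=\{x\in B(0,h/4):\rho_j\le\operatorname{dist}(x,Z_j)\le\Lambda\rho_j\ \text{ for }0\le j<J\}.$$
By Fubini's theorem, some realization satisfies $|X|\ge|B(0,h/4)|(\varepsilon/2)^\theta$. Fix it.

For $x\in X$ and $\rho_{j+1}\le\rho\le\rho_j$, move a nearest point of $Z_j$ towards $x$ by the distance $\rho_j-\rho$. This shows that for every $x\in X$ and $\varepsilon\le\rho\le2$ there is $z$ with
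$$|z-x|\le\rho/q_1,\qquad\operatorname{dist}(z,X)\ge\rho.\tag{6.1}$$

Let $Y$ be a maximal $(2\varepsilon/q)$-separated subset of $X$. Then $\#Y\ge b'\varepsilon^{\theta-n}$, with $b'>0$ independent of $J$. Fix $0<b\le1$ with $bh/q_1\le1/q-1/q_1$, and put $a=b\varepsilon$.

Let $E$ be the attractor of the similarities $f_y(x)=y+ax$, $y\in Y$. For large $J$ we have $E\subset B(0,h/2)$, and hence $f_y(E)\subset B(y,ah/2)$. Distinct pieces $f_y(E)$ are at distance at least $2\varepsilon/q-ah\ge(1+1/q)\varepsilon$.

We claim that for every $x\in E$ and $\rho>0$ there is $z$ with
$$|z-x|\le\rho/q,\qquad\operatorname{dist}(z,E)\ge\rho.\tag{6.2}$$

If $\rho\ge1$, any $z$ with $|z-x|=\rho/q$ works, because $\operatorname{diam}E\le h$.

If $\varepsilon\le\rho\le1$ and $x\in f_y(E)$, apply (6.1) at $y$ with radius $\rho+ah/2$. The resulting point satisfies $\operatorname{dist}(z,E)\ge\rho$ and $|z-x|\le(\rho+ah)/q_1\le\rho/q$.

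Finally, let $a^k\varepsilon\le\rho\le a^{k-1}\varepsilon$ with $k\ge1$. Apply the preceding two cases, rescaled, to the piece of generation $k$ containing $x$. The rest of $E$ is at distance at least $a^{k-1}(1+1/q)\varepsilon\ge\rho/q+\rho$ from $x$. This proves (6.2).

Thus $E$ has property $P(q)$, and every nonzero finite measure on $E$ has porosity at least $p$. By strong separation, the natural measure on $E$ is Ahlfors regular of dimension $\log\#Y/\log(1/a)$. This is at least $n-\theta-o(1)$ as $J\to\infty$. ∎

*Proof of the upper bounds in Theorems 2.2 and 2.4.* Since $1-q_1\le m/n$, convexity of the exponential gives
$$\Lambda q_1=q_1+(1-q_1)e^{-1/m}\ge e^{-(1-q_1)/m}\ge e^{-1/n}.$$
Hence $\Lambda^{-n}\le eq_1^n$. There are two useful choices of $Z$.

- A Poisson process with an average of $\tau$ points in a ball of radius $\Lambda$ allows $\omega=\tau\Lambda^{-n}+e^{-\tau}$.
- The centres of a uniformly translated periodic covering by balls of radius $\Lambda$, of density $\vartheta$, allow $\omega=\vartheta\Lambda^{-n}$.

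Letting $q_1\downarrow q$ and $\vartheta\downarrow\vartheta_n$, we obtain
$$\Delta_n(p)\le-m\log(1-\omega),\qquad\omega=\min\{e\tau+1,\ e\vartheta_n\}\,e^{-\tau},\tag{6.3}$$
whenever $\omega<1$.

For $\tau\ge3$ we have $\omega\le\frac12$, so (6.3) and Rogers' bound for $\vartheta_n$ give the upper bound in (2.1). For $\tau<3$ use $\Delta_n\le1$. Letting $p\downarrow0$ in (6.3), with $m=n$, gives the upper bound in Theorem 2.4. ∎

## 7. The case of small porosity

It remains to prove the lower bound in Theorem 2.4. Fix $n\ge2$, $0<\delta<1$ and $2\le L<M$. Below, $o(1)$ refers to $q\to0$ and is uniform in $A$. The constants in $O(1/L)$ depend only on $n$.

Put $\theta=(1-\delta)n\vartheta_nq^n$. Suppose that $A$ has property $P(q)$ and $\overline{\dim}_BA>n-\theta$. By (3.1) we can choose an arbitrarily small $\sigma$ for which $W=A_{2M\sigma}\setminus A_{\sigma/2}$ and $V_0=V(\sigma/2)$ satisfy
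$$|W|\le(1+o(1))\,\theta\log(4M)\,V_0.\tag{7.1}$$

Select points $z_1,z_2,\dots$ in the compact set $\{L\sigma\le d\le M\sigma\}$ as follows. At each step maximize $\rho_i=d(z_i)$, subject to the open balls with centres $z_i$ and radii $\rho_i$ being disjoint. The process stops after finitely many steps. Let $N(\rho)=\#\{i:\rho_i\ge\rho\}$.

Fix $\rho\in[L\sigma,M\sigma]$. By the selection rule, each $z$ with $d(z)=\rho$ lies within $2M\sigma$ of some $z_i$ with $\rho_i\ge\rho$. Hence $A_\sigma$ is covered by the $N(\rho)$ balls $B(z_i,r)$, where
$$r=\rho/q+3M\sigma=(1+o(1))\rho/q .$$

Let $I_k(x)$ be the cube with centre $x$ and side $kr$. We have $r/\sigma=O(1/q)$ and $|W|/V_0=O(q^n)$. By (3.3), the average of $|I_{L+2}(x)\setminus A_\sigma|$ over $x\in A_{\sigma/2}$ is therefore $O(q^{n-1})r^n=o(r^n)$.

It follows that, for $x$ in a subset of $A_{\sigma/2}$ of measure $(1-o(1))V_0$, every ball of radius $r/L$ centred in $I_L(x)$ meets $A_\sigma$. For such $x$, the cube $I_L(x)$ is covered by the balls $B(z_i,(1+1/L)r)$ with $\rho_i\ge\rho$ and $z_i\in I_{L+4}(x)$.

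Repeating this covering periodically shows that it uses at least $\vartheta_nL^n/(v_n(1+1/L)^n)$ balls, where $v_n=|B(0,1)|$. Integrating this count over $x$ gives
$$v_n\rho^nN(\rho)\ge(1-O(1/L)-o(1))\,\vartheta_nq^nV_0,$$
uniformly in $\rho$.

The open balls with centres $z_i$ and radii $\rho_i-\sigma$ are disjoint and lie in $W$. Hence
$$\begin{aligned}|W|&\ge\Bigl(1-\frac1L\Bigr)^n\sum_iv_n\rho_i^n\ge\Bigl(1-\frac1L\Bigr)^n\int_{L\sigma}^{M\sigma}nv_n\rho^{n-1}N(\rho)\,d\rho\\&\ge(1-O(1/L)-o(1))\,n\vartheta_nq^n\log(M/L)\,V_0 .\end{aligned}$$
Choose first $L$ and then $M$ large, depending on $n$ and $\delta$. The last estimate then contradicts (7.1) for all sufficiently small $q$. Since $\delta$ is arbitrary and $q/p\to1$, Lemma 2.5 completes the proof. ∎
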